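\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathcal{GL}}
\newcommand{\XY}{\mathcal{XY}}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\title[Ginzburg-Landau, XY and dislocation energies: a short proof]
{A short proof of the variational equivalence between Ginzburg-Landau,
XY and screw dislocation energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
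Alicandro, Cicalese and Ponsiglione proved that the planar Ginzburg-Landau
functionals, the $XY$ spin energies and the discrete screw dislocation
energies are variationally equivalent at every energy scaling $|\log\e|^h$
with $h\ge 1$. We give a short and self-contained proof of this theorem. It
uses one interpolation, one sampling, and one estimate for the distance
between the Jacobian of a map and the discrete vorticity of its lattice
values. The estimate follows by summation by parts from an elementary
inequality on a single bond, and it requires no assumption on the zeros or
on the oscillation of the map. The proof applies to every bounded Lipschitz
domain, star-shaped or not.
\end{abstract}
\maketitle

{\small \tableofcontents}

\section{Introduction}

The work of Berezinskii \cite{Ber} and of Kosterlitz and Thouless \cite{KT}
showed that many two-dimensional systems are governed by point defects with
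an integer charge and a logarithmically large energy. Such defects appear as
vortices in superconductors and in planar spin systems, and as screw
dislocations in crystals. The simplest variational models for them are the
Ginzburg-Landau energy of a map $w:\Om\to\R^2$,
$$
GL_\e(w)=\int_\Om \frac12|\nabla w|^2+\frac1{\e^2}(1-|w|)^2,
$$
and the energies of a field of unit spins $v$ and of a scalar displacement
$u$ on $\e\Z^2\cap\Om$,
$$
XY_\e(v)=\frac12\sum|v(j)-v(i)|^2,\qquad
SD_\e(u)=\frac12\sum\dist^2(u(j)-u(i),\Z),
$$
where the sums run over pairs of nearest neighbors.

The limit $\e\to0$ was first studied for each model separately. For $GL_\e$
we mention the book of Bethuel, Brezis and H\'elein \cite{BBH} and the
$\Gamma$-convergence results of Jerrard and Soner \cite{JS,JS2} and of
Alberti, Baldo and Orlandi \cite{ABO}. The two discrete models were treated
at the scaling $|\log\e|$ by Alicandro and Cicalese \cite{AC} and by
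Ponsiglione \cite{Po}. These three authors then proved in \cite{ACP} that
$GL_\e$, $XY_\e$ and $4\pi^2SD_\e$, divided by $|\log\e|^h$ and regarded as
functions of the singularities, are \emph{variationally equivalent} for every
$h\ge1$. This means that a configuration of one model can be replaced by a
configuration of any other, at a slightly different length scale, with
asymptotically the same singularities and no more energy. Compactness and
$\Gamma$-convergence results can therefore be moved from one model to
another. Later work has obtained the next order of the discrete energies
\cite{ADGP} and has treated other geometries and interactions (see for
instance \cite{BCKO,CS,So}), but we know of no other proof of the full
equivalence theorem.

The proof in \cite{ACP} selects a mesoscopic grid three times: to pass from
$GL$ to $XY$, to pass from $XY$ to $SD$, and to compare the discrete
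vorticity with the Jacobian of the affine interpolation. The singularities
of the different models are then matched through $L^2$ estimates along a
chain of interpolated fields. A further equivalence result is used to adjust
the coefficient of the potential.

The purpose of this paper is to give a simpler proof (see Theorem
\ref{main}). It rests on two observations. The first is that the Jacobian of
\emph{any} Lipschitz map can be compared directly with the vorticity of its
lattice values. On a bond, the integral of $w\times w'$ differs from the
discrete phase increment by at most a constant times the square of the size
of the curve traced by $w$, even if $w$ vanishes or winds many times (Lemma
\ref{bond}). These errors need not be small. However, each of them enters two
adjacent cells with opposite signs, so a Lipschitz test function sees it
multiplied by the lattice spacing (Proposition \ref{jac}). This one estimate
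serves both for interpolating a discrete field and for sampling a continuous
one, and it replaces all the $L^2$ comparisons. The second observation is
that sampling already controls the larger of the two discrete energies, while
interpolation needs only the smaller. Hence a grid is selected only once, and
no passage between two lattices is needed.

Several ingredients are taken from earlier work. From \cite{ACP} come the
identification of displacements with phases, the scale
$\e|\log\e|^{h+1}$, the choice of a grid by averaging and the
one-dimensional bound for the modulus on that grid; grids of this kind
appear earlier in \cite{ABO}. The affine interpolation and the bound for its
potential energy are due to \cite{AC}. Freezing the test function on small
sets and applying Stokes' formula is the usual route to Jacobian estimates
(see \cite[Chapter 6]{SS} and \cite{ACP}), and a discrete vorticity built
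from cross products along the bonds is used in \cite{CS}. At the boundary we
replace the dilations of \cite{ACP} by the standard deformation along a
transversal vector field (see for instance \cite{EG}). This dispenses with
the star-shapedness of $\Om$, a hypothesis which \cite{ACP} adopts for
simplicity and indicates as removable. Everything we use from these sources
is proved below.

Sections \ref{models} and \ref{sing} define the three models and their
singularities. Section \ref{equiv} recalls the notion of variational
equivalence and reduces it to a statement about single configurations. The
theorem is stated and proved in Section \ref{proof}, and Section \ref{final}
records two by-products of the proof.

\section{The three models}\label{models}

Throughout the paper $\Om\subset\R^2$ is a bounded open set with Lipschitz
boundary, $h>0$ is fixed, and $C$ denotes constants that depend only on
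$\Om$. We identify $\R^2$ with $\C$, write $\iota$ for the imaginary unit,
and set $a\times a':=a_1a_2'-a_2a_1'$.

\subsection{The Ginzburg-Landau energy}
Let $W(y):=(1-|y|)^2$. For a map $w$ from $A\subset\R^2$ to $\R^2$ we set
$$
GL_\e(w,A):=\int_A\frac12|\nabla w|^2+\frac1{\e^2}W(w),
$$
and $GL_\e(w):=GL_\e(w,\Om)$ for $w\in H^1(\Om;\R^2)$.

\subsection{The lattice}
Let $\Om^0_\e:=\e\Z^2\cap\Om$. A \emph{bond} is a pair $b=(i,j)$ of points of
$\Om^0_\e$ with $j-i\in\{(\e,0),(0,\e)\}$, and $\Om^1_\e$ is the set of
bonds. We identify $b$ with the oriented segment from $i$ to $j$, which need
not lie in $\Om$. A \emph{cell} is a closed square $Q=i+[0,\e]^2$ with
$i\in\e\Z^2$, and $x_Q$ is its center. We write $\Om^2_\e$ for the set of
cells contained in $\Om$ and $\Om_\e$ for their union.

\subsection{Spins and displacements}
A spin field is a map $v:\Om^0_\e\to S^1$, and its energy is
$$
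XY_\e(v):=\frac12\sum_{(i,j)\in\Om^1_\e}|v(j)-v(i)|^2 .
$$
A displacement is a map $u:\Om^0_\e\to\R$. Let $P(t)$ be the integer nearest
to $t$, the one of smaller modulus in case of a tie. The elastic strain on
$b=(i,j)$ and the energy of $u$ are
$$
\beta_u(b):=u(j)-u(i)-P\big(u(j)-u(i)\big)\in[-\tfrac12,\tfrac12],\qquad
SD_\e(u):=\frac12\sum_{b\in\Om^1_\e}\beta_u(b)^2 .
$$
Since a chord is no longer than its arc,
\begin{equation}\label{chord}
XY_\e(e^{2\pi\iota u})\le 4\pi^2SD_\e(u).
\end{equation}

\section{Singularities and rescaled functionals}\label{sing}

\subsection{The Jacobian}
Let $X$ be the dual of the space $C^{0,1}_c(\Om)$ of Lipschitz functions with
compact support in $\Om$. We call $\f\in C^{0,1}_c(\Om)$ a \emph{test
function} if its Lipschitz constant is at most $1$. Extended by zero, it is
$1$-Lipschitz on $\R^2$. The norm $\|\mu\|$ of $\mu\in X$ is the supremum of
$\langle\mu,\f\rangle$ over all test functions. As $\Om$ is bounded,
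requiring also $|\f|\le1$ gives an equivalent norm.

The Jacobian $Jw:=\det\nabla w$ satisfies $|Jw|\le\frac12|\nabla w|^2$ and
is regarded as an element of $L^1(\Om)\subset X$. If $w$ is defined only on
a subset of $\Om$, we extend $Jw$ by zero.

\subsection{Discrete dislocations and vortices}
For a displacement $u$ and a cell $Q\in\Om^2_\e$, let
$$
\alpha_u(Q):=\sum_{b\subset\partial Q}\pm\beta_u(b)
$$
be the counterclockwise circulation of the strain: the sign is $+$ if $Q$
lies on the left of $b$, and $-$ otherwise. The dislocation measure
$\mu_u\in X$ is given by
$$
\langle\mu_u,\f\rangle:=\sum_{Q\in\Om^2_\e}\alpha_u(Q)\,\f(x_Q).
$$
A spin field can be written in exactly one way as $v=e^{2\pi\iota u}$ with
$0\le u<1$. Its vorticity is $\mu_v:=\mu_u$ for this choice of $u$.

\subsection{The rescaled functionals}
Following \cite{ACP}, and with $\inf\emptyset=+\infty$, we define for
$\mu\in X$
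\begin{align*}
\GL_\e(\mu)&:=|\log\e|^{-h}\inf\big\{GL_\e(w):\ Jw/\pi=|\log\e|^{h-1}\mu\big\},\\
\XY_\e(\mu)&:=|\log\e|^{-h}\inf\big\{XY_\e(v):\ \mu_v=|\log\e|^{h-1}\mu\big\},\\
\SD_\e(\mu)&:=|\log\e|^{-h}\inf\big\{4\pi^2SD_\e(u):\ \mu_u=|\log\e|^{h-1}\mu\big\}.
\end{align*}
To treat the three cases together, we call $w$, $v$ or $u$ a
\emph{configuration} at scale $\e$. Its \emph{energy} is $GL_\e(w)$,
$XY_\e(v)$ or $4\pi^2SD_\e(u)$, and its \emph{singularity} is $Jw/\pi$,
$\mu_v$ or $\mu_u$, respectively.

\begin{remark}
The circulation in \cite{ACP} is written clockwise. This composes $\XY_\e$
and $\SD_\e$ with the isometry $\mu\mapsto-\mu$ of $X$. The functional
$\GL_\e$ is invariant under this isometry (replace $w$ by $\overline w$), so
the orientation has no effect on Theorem \ref{main}.
\end{remark}

\section{The notion of variational equivalence}\label{equiv}

\subsection{The definition}
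Let $(F_\e)$ and $(G_\e)$ be families of functionals from $X$ to
$[0,+\infty]$.

\begin{definition}[\cite{ACP}]\label{def}
We write $F_\e\preceq G_\e$ if there is a continuous increasing function
$\e\mapsto\delta_\e$, with $\delta_0=0$, with the following property.
Whenever $\e_n\to0$ and $\sup_nG_{\e_n}(p_n)<+\infty$, there is
$(q_n)\subset X$ such that
\begin{itemize}
\item[i)] $\limsup_n\big(F_{\delta_{\e_n}}(q_n)-G_{\e_n}(p_n)\big)\le0$;
\item[ii)] either $(p_n)$ and $(q_n)$ are both unbounded, or
$\|p_n-q_n\|\to0$.
\end{itemize}
The families are \emph{variationally equivalent} if $F_\e\preceq G_\e$ and
$G_\e\preceq F_\e$.
\end{definition}

Condition ii) says that $\|p_n-q_n\|\to0$ if $(p_n)$ is bounded, and that
$(q_n)$ is unbounded otherwise. Composing the changes of scale, one sees that
$\preceq$ is transitive.

\subsection{A sufficient condition}
We use the same change of scale in all cases, namely
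$$
\delta_\e:=\e|\log\e|^{h+1}\qquad\text{for }0<\e\le e^{-h-1},
$$
extended to a continuous increasing function on $[0,+\infty)$.

\begin{lemma}\label{crit}
Let $F_\e$ and $G_\e$ be two of the families $\GL_\e$, $\XY_\e$, $\SD_\e$.
Suppose that the following holds for every fixed $K>0$, as $\e\to0$. Given
$E\le K|\log\e|^h$ and a configuration for $G$ at scale $\e$, with energy
less than $E$ and singularity $\nu$, there is a configuration for $F$ at
scale $\delta_\e$ whose energy $E'$ and singularity $\nu'$ satisfy
\begin{equation}\label{goal}
E'\le(1+o(1))E,\qquad \|\nu'-\nu\|\le C\delta_\e E .
\end{equation}
Then $F_\e\preceq G_\e$.
\end{lemma}

\begin{proof}
Let $\e_n$ and $p_n$ be as in Definition \ref{def}, and put
$\delta_n:=\delta_{\e_n}$ and $E_n:=|\log\e_n|^hG_{\e_n}(p_n)+1$. There is a
configuration with energy less than $E_n$ and singularity
$\nu_n:=|\log\e_n|^{h-1}p_n$. For large $n$ let $\nu_n'$ be given by
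\eqref{goal}, and set $q_n:=|\log\delta_n|^{1-h}\nu_n'$. Since
$|\log\delta_n|/|\log\e_n|\to1$,
$$
F_{\delta_n}(q_n)\le(1+o(1))\,|\log\delta_n|^{-h}E_n=G_{\e_n}(p_n)+o(1),
$$
which is i). Moreover $t_n:=(|\log\e_n|/|\log\delta_n|)^{h-1}\to1$ and
$$
\|q_n-t_np_n\|\le C|\log\delta_n|^{1-h}\,\delta_nE_n\to0,
$$
which gives ii).
\end{proof}

\section{Equivalence of $\GL_\e$, $\XY_\e$ and $\SD_\e$}\label{proof}

We can now state the theorem, which is the main result of \cite{ACP} when
$h\ge1$ and $\Om$ is star-shaped.

\begin{theorem}\label{main}
For every bounded open set $\Om\subset\R^2$ with Lipschitz boundary and every
$h>0$, the families $\GL_\e$, $\XY_\e$ and $\SD_\e$ are variationally
equivalent.
\end{theorem}

By transitivity it suffices to show that each discrete family is equivalent
to $\GL_\e$. We first compare Jacobians with discrete singularities and
create some room near $\partial\Om$. Then we verify \eqref{goal}, in one
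direction by interpolation and in the other by sampling.

\subsection{The Jacobian estimate}
If $w$ is Lipschitz on a bond $b$, we write $w'$ for its derivative along $b$
and set
$$
d_b:=\int_b|w'|,\qquad m_b:=\max_b\big|1-|w|\big|.
$$
These are the length of the curve traced by $w$ and its maximal distance from
$S^1$. We say that $u$ is a \emph{phase} of $w$ at a point if
$w=|w|e^{2\pi\iota u}$ there. At a zero of $w$ every real number is a phase.

\begin{lemma}\label{bond}
If $u$ is a phase of $w$ at both endpoints of $b$, then
\begin{gather}
2\pi(1-m_b)\,|\beta_u(b)|\le d_b,\label{arc}\\
\Big|\int_b w\times w'-2\pi\beta_u(b)\Big|\le16\,(d_b+m_b)^2.\label{area}
\end{gather}
\end{lemma}

\begin{proof}
If $m_b\ge1$, then \eqref{arc} is trivial. If $m_b<1$, write
$w=|w|e^{\iota\theta}$ on $b$ with $\theta$ Lipschitz. Then
\begin{equation}\label{lift}
\int_b\theta'\in2\pi\beta_u(b)+2\pi\Z,\qquad
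\int_b|\theta'|\le\frac{d_b}{1-m_b},
\end{equation}
and \eqref{arc} follows because $|2\pi\beta_u(b)|\le\pi$.

Let $\sigma:=d_b+m_b$. If $\sigma>\frac12$, the left-hand side of
\eqref{area} is at most
$(1+m_b)d_b+\pi\le\sigma+\sigma^2+\pi\le16\sigma^2$. If $\sigma\le\frac12$,
then $\int_b|\theta'|\le2d_b\le1$, so \eqref{lift} forces
$\int_b\theta'=2\pi\beta_u(b)$. Since $w\times w'=|w|^2\theta'$, the
left-hand side of \eqref{area} equals
$$
\Big|\int_b(|w|^2-1)\,\theta'\Big|\le3m_b\cdot2d_b\le16\sigma^2.\qedhere
$$
\end{proof}

\begin{proposition}\label{jac}
Let $w$ be Lipschitz on a measurable set $A$ with
$\Om_\e\subset A\subset\Om$, and let the displacement $u$ be a phase of $w$
at the lattice points of $\Om_\e$. Then
$$
\|Jw-\pi\mu_u\|\le\e\int_A|\nabla w|^2
+32\,\e\sum_{b\subset\Om_\e}(d_b+m_b)^2 .
$$
\end{proposition}

\begin{proof}
Put $R_b:=\int_bw\times w'-2\pi\beta_u(b)$. By Stokes' formula, for
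$Q\in\Om^2_\e$,
$$
\int_QJw-\pi\alpha_u(Q)=\frac12\sum_{b\subset\partial Q}\pm R_b,
$$
with the same signs as in $\alpha_u(Q)$. Given a test function $\f$, set
$\f_Q:=\f(x_Q)$ if $Q\in\Om^2_\e$, and $\f_Q:=0$ for every other cell. In the
second case $\f$ vanishes at some point of $Q$. Hence $|\f-\f_Q|\le2\e$ on
every cell $Q$. In particular, the cells $Q_b^+$ and $Q_b^-$ on the left and
on the right of a bond $b$ satisfy $|\f_{Q_b^+}-\f_{Q_b^-}|\le4\e$.
Collecting the terms that contain each $R_b$, we find
$$
\langle Jw-\pi\mu_u,\f\rangle=\sum_Q\int_{Q\cap A}(\f-\f_Q)\,Jw
+\frac12\sum_{b\subset\Om_\e}\big(\f_{Q_b^+}-\f_{Q_b^-}\big)R_b .
$$
The claim follows from $|Jw|\le\frac12|\nabla w|^2$ and \eqref{area}.
\end{proof}

\subsection{Stretching across the boundary}
For $r>0$ let
$$
\Om_r^+:=\{x:\dist(x,\Om)<r\},\qquad
\Om_r^-:=\{x:\dist(x,\R^2\setminus\Om)>r\}.
$$

\begin{lemma}\label{stretch}
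For all small $r>0$ there is a smooth map $\Phi:\Om_r^+\to\Om_r^-$ with the
following property. Let $w$ be Lipschitz on a measurable set $A$ with
$\Om_r^-\subset A\subset\Om$, and set $z:=w\circ\Phi$ and
$z_s:=z(\cdot+s)$. Then, for every $\e>0$ and $|s|<r$,
$$
GL_\e(z,\Om_r^+)\le(1+Cr)\,GL_\e(w,A),\qquad
\|Jz_s-Jw\|\le Cr\int_A|\nabla w|^2 .
$$
\end{lemma}

\begin{proof}
Cover $\overline\Om$ by finitely many open sets $U_k$, with vectors $\xi_k$,
such that
$$
x+t(\xi_k+y)\in\Om\qquad\text{for }x\in U_k\cap\Om,\ |y|\le1,\ 0\le t\le t_0,
$$
for some $t_0>0$. Near an interior point we take $\xi_k=0$. Near a boundary
point, in coordinates in which $\Om$ lies above an $L$-Lipschitz graph, we
take $\xi_k=(0,L+1)$. Choose nonnegative $\chi_k\in C_c^\infty(U_k)$ with
$\sum_k\chi_k=1$ on $\overline\Om$, and let $V:=\sum_k\chi_k\xi_k$. For
$x\in\Om$ and $|y|\le1$,
$$
x+tV(x)+ty=x+\sum_kt\chi_k(x)(\xi_k+y).
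$$
Add the terms of this sum to $x$ one at a time. All the intermediate points
are within distance $Ct$ of $x$. For small $t$, uniformly in $x$, they thus
lie in every $U_k$ with $\chi_k(x)\ne0$, and so no step leaves $\Om$. Hence
$\Om$ contains the ball of center $x+tV(x)$ and radius $t$.

Let $\Phi(x):=x+3rV(x)$. For small $r$ this is a $2$-Lipschitz,
orientation-preserving diffeomorphism of $\R^2$, with
$|\Phi(x)-x|+|\nabla\Phi(x)-I|\le Cr$. The points of $\Phi(\Om)$ are at
distance at least $3r$ from $\R^2\setminus\Om$, so
$\Phi(\Om_r^+)\subset\Om_r^-$. The energy bound follows by a change of
variables. Finally, $\Psi:=\Phi(\cdot+s)$ maps $\Om$ into $A$ and moves every
point by at most $Cr$. For a test function $\f$, a change of variables gives
$$
\langle Jz_s-Jw,\f\rangle=\int_A(\f\circ\Psi^{-1}-\f)\,Jw
\le Cr\int_A|\nabla w|^2.\qedhere
$$
\end{proof}

In the next two subsections $K$ is fixed, $\e$ is small,
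$E\le K|\log\e|^h$, and $\delta:=\delta_\e\ge\e$.

\subsection{Proof of $\GL_\e\preceq\XY_\e$ and $\GL_\e\preceq\SD_\e$}
\label{interp}
Take a configuration of either discrete model with energy less than $E$. In
both cases its singularity is $\mu_u$ for a displacement $u$ such that
$v:=e^{2\pi\iota u}$ satisfies $XY_\e(v)<E$. For a spin field this is the
definition of $\mu_v$, and for a displacement it follows from \eqref{chord}.

Cut each cell of $\Om_\e$ into two triangles along a diagonal, and let
$w:\Om_\e\to\R^2$ be the piecewise affine interpolation of $v$. On a bond
$b=(i,j)\subset\Om_\e$ we have $m_b\le d_b=|v(j)-v(i)|$. On a triangle $T$
with legs $b$ and $b'$ we have
$$
\int_T|\nabla w|^2=\frac12(d_b^2+d_{b'}^2),\qquad W(w)\le\e^2|\nabla w|^2 .
$$
The inequality holds because $|w|=1$ at the vertex of the right angle, which
is within distance $\e$ of every point of $T$. Each bond is a leg of at most
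two triangles, so $\int_{\Om_\e}|\nabla w|^2\le2XY_\e(v)<2E$. Using
Proposition \ref{jac} for the second bound, we get
$$
GL_\delta(w,\Om_\e)\le\Big(1+\frac{2\e^2}{\delta^2}\Big)E,\qquad
\|Jw-\pi\mu_u\|\le C\e E .
$$
Since $\Om^-_{2\e}\subset\Om_\e$, Lemma \ref{stretch} applies with $r=2\e$,
$A=\Om_\e$ and $s=0$. It gives $z\in H^1(\Om;\R^2)$ with
$$
GL_\delta(z)\le(1+C\e)\Big(1+\frac{2\e^2}{\delta^2}\Big)E,\qquad
\|Jz-\pi\mu_u\|\le C\e E .
$$
As $\e/\delta\to0$, this proves \eqref{goal}, and Lemma \ref{crit} yields
both relations. \qed

\subsection{Proof of $\XY_\e\preceq\GL_\e$ and $\SD_\e\preceq\GL_\e$}
\label{sample}
Let $w\in H^1(\Om;\R^2)$ satisfy $GL_\e(w)<E$. We may assume that $w$ is
smooth on $\overline\Om$. Indeed, such maps are dense in $H^1$, and $GL_\e$
and $J$ are continuous, so we can keep $GL_\e(w)<E$ while moving $Jw$ by less
than $\delta E$ in $X$.

Let $z$ and $z_s$ be given by Lemma \ref{stretch} with $r=2\delta$ and
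$A=\Om$. For $b\in\Om^1_\delta$ and $s\in[0,\delta]^2$, the segment $b+s$
lies in $\Om_r^+$, because $\frac12+\sqrt2<2$. Set
$$
g_b(s):=\delta\int_b|z_s'|^2+\frac1{\e^2}W(z_s).
$$
The translated horizontal bonds are non-overlapping segments of the lines
$x_2\in s_2+\delta\Z$. By Fubini's theorem, the mean over $s$ of their
contribution to $\sum_bg_b(s)$ is at most
$\int_{\Om_r^+}|\partial_1z|^2+\e^{-2}W(z)$. The same holds for the vertical
bonds, with $\partial_2z$. We can therefore fix $s$ such that
\begin{equation}\label{grid}
\frac12\sum_{b\in\Om^1_\delta}g_b(s)\le GL_\e(z,\Om_r^+)
\le(1+C\delta)E\le2E .
\end{equation}

From now on $g_b:=g_b(s)$, and $d_b$, $m_b$ refer to $z_s$. The
Cauchy-Schwarz inequality gives $d_b^2\le g_b$. The function $f:=1-|z_s|$
satisfies $f^2=W(z_s)$ and $|f'|\le|z_s'|$, so
\begin{equation}\label{modulus}
m_b^2\le\frac1\delta\int_bf^2+2\int_b|ff'|
\le\frac2\e\int_bf^2+\e\int_b|f'|^2\le\frac{2\e}{\delta}\,g_b .
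\end{equation}
By \eqref{grid} it follows that
$m_b\le\eta:=(8K/|\log\e|)^{1/2}$ for every $b$, and $\eta\to0$.

Let $u:\Om^0_\delta\to[0,1)$ be a phase of $z_s$, and let
$v:=e^{2\pi\iota u}$, so that $\mu_v=\mu_u$. By \eqref{chord}, \eqref{arc}
and \eqref{grid},
$$
XY_\delta(v)\le4\pi^2SD_\delta(u)
\le\frac1{2(1-\eta)^2}\sum_{b\in\Om^1_\delta}d_b^2
\le\frac{1+C\delta}{(1-\eta)^2}\,E .
$$
Moreover $(d_b+m_b)^2\le6g_b$ by \eqref{modulus}. Hence Lemma \ref{stretch},
Proposition \ref{jac} at scale $\delta$, and \eqref{grid} give
$$
\|Jw-\pi\mu_u\|\le\|Jw-Jz_s\|+\|Jz_s-\pi\mu_u\|\le C\delta E .
$$
Thus both $u$ and $v$ satisfy \eqref{goal}. Lemma \ref{crit} yields the two
relations, and the proof of Theorem \ref{main} is complete. \qed

\section{Extensions and concluding remarks}\label{final}

\subsection{Unbounded sequences}
The sequences we have constructed satisfy $\|p_n-q_n\|\to0$ even when they
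are unbounded. Indeed, from $Jw=\frac12\curl(w\times\nabla w)$ and
$|w|\le1+\sqrt{W(w)}$ we obtain
$$
\|Jw\|\le\tfrac12\|w\|_{L^2}\|\nabla w\|_{L^2}\le C(\sqrt E+\e E)
\qquad\text{whenever }GL_\e(w)\le E.
$$
In each of the four relations proved above, one of $\pi\nu_n$ and
$\pi\nu_n'$ is a Jacobian, in the notation of the proof of Lemma \ref{crit}.
Hence $\|p_n\|=O(|\log\e_n|^{1-h/2})$. On the other hand
$t_n-1=O(\log|\log\e_n|/|\log\e_n|)$, and so $(t_n-1)p_n\to0$.

\subsection{Other potentials}
Theorem \ref{main} remains true for every continuous potential
$\widetilde W$ such that, for some $c>0$, we have $\widetilde W\ge cW$ on
$\R^2$ and $\widetilde W\le W/c$ on the closed unit disc. This includes
$\widetilde W(y)=(1-|y|^2)^2$. The map built in Subsection \ref{interp} takes
values in the disc, so the only change there is that $\e^2/\delta^2$ becomes
$\e^2/(c\delta^2)$. In Subsection \ref{sample} it is enough to note that the
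new energy is at least $GL_{\e/\sqrt c}$, and to run the argument with
$\e/\sqrt c$ in place of $\e$ and the same $\delta$.

\end{document}
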